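\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Two Repelling Random Walks]{An Elementary Proof of Chen's Theorem\\ on Two Repelling Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two particles walk on the complete graph with $d\ge3$ vertices, each preferring the vertices that the other has rarely visited. Chen proved that, under strong repulsion, their occupation measures almost surely have small overlap at all large times. We give a short, self-contained proof, which uses neither dynamical systems nor a general non-convergence theorem. It also shows that every repulsion exponent $\alpha\ge 3d$ is strong enough.
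\end{abstract}

\maketitle

\section{Introduction}

A reinforced random walk chooses its next step according to how often the available edges or vertices were visited in the past; see the survey \cite{survey}. With several particles, each one may also react to the past of the others. Following a proposal of Benjamini, Chen \cite{chen} (see \cite{chenEJP} for the journal version) studied two particles which repel each other on a complete graph, and showed that strong repulsion makes their occupation measures nearly disjoint.

Other interactions have been studied since. Prado, Coletti and Rosales \cite{PCR} and Rosales, Prado and Pires \cite{RPP} treated exponential weights, and Prado and Rosales \cite{PR} obtained small overlap for competing walks which are also self-reinforced. These models differ from Chen's, and we know of no proof of his theorem other than the original one.

That proof has three parts. First, the overlap is shown to decrease along the mean ODE on a large region, by computing the spectrum of a Hessian and gluing a local estimate to a global one. Next, the chain recurrent set of the ODE is located and Bena\"{\i}m's limit set theorem \cite{benaim} is applied. Last, the uniform equilibrium is excluded by Pemantle's theorem \cite{pemantle}, which relies on the stable manifold theorem.

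Here each part is replaced by a short direct argument. The inequalities of Bernoulli and Chebyshev give one estimate valid on the whole simplex, truncation included (Lemma \ref{lem:one}). The accumulation points are then located by summing a one-step bound on expectations (Lemma \ref{lem:sa}). Finally, near the uniform equilibrium the \emph{difference} of the two vectors of visit counts is pushed to grow faster than linearly, which it cannot do (Lemma \ref{lem:escape}). No result from the papers cited is used in the proof.

We keep from \cite{chen} the overall plan, the overlap as Lyapunov function above the level $3\delta$, and its lower bound \eqref{eq:lower} in terms of the smallest coordinates. Lemma \ref{lem:sa} is a standard argument in the spirit of Robbins and Siegmund \cite{RS}. Excluding unstable points by a test function is also a classical idea, see Nevel'son and Has'minskii \cite{NH}. Raimond and Tarr\`es \cite{RT} give general non-convergence theorems under outward drift conditions like the one in \eqref{eq:ball}.

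\section{The model and statement of result}

Fix $d\ge3$ and $\alpha,\delta>0$, and let $V=\{1,\dots,d\}$ be the vertex set of the complete graph.

\begin{notation}
\leavevmode
\begin{enumerate}
\item $\ip{\cdot}{\cdot}$ and $|\cdot|$ are the Euclidean inner product and norm, and $e_1,\dots,e_d$ is the standard basis of $\R^d$.
\item $\Delta$ is the simplex of probability vectors on $V$, $D=\Delta\times\Delta$, and $U=(1/d,\dots,1/d)$.
\item $L(u,v)=\ip{u}{v}$ is the \emph{overlap} of $(u,v)\in D$.
\item $f(t)=\max\{t,\delta\}$, and $\pi:\Delta\to\Delta$ is given by
\[
\pi_i(u)=\frac{f(u_i)^{-\alpha}}{\sum_{k=1}^d f(u_k)^{-\alpha}}.
\]
\end{enumerate}
\end{notation}

Write $X_n,Y_n\in V$ for the positions of the particles. All visit counts start at $1$, so the occupation measures are
\[
x(n)=\frac{1}{n+d}\Big(dU+\sum_{k=1}^n e_{X_k}\Big),\qquad
y(n)=\frac{1}{n+d}\Big(dU+\sum_{k=1}^n e_{Y_k}\Big).
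\]
Put $z(n)=(x(n),y(n))$. As in \cite{chen}, given the history $\F_n$ up to time $n$, the particles jump independently, each avoiding the other's past:
\begin{equation}\label{eq:model}
\PP(X_{n+1}=i,\ Y_{n+1}=j\mid\F_n)=\pi_i(y(n))\,\pi_j(x(n)),\qquad i,j\in V.
\end{equation}

The following is the main theorem of \cite{chen}, with the explicit threshold $\alpha(d)=3d$.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $\alpha\ge3d$. For every $\delta>0$,
\[
\limsup_{n\to\infty}\ \sum_{i=1}^d x_i(n)y_i(n)\le3\delta\qquad\text{almost surely.}
\]
In particular, almost surely $\sum_i x_i(n)y_i(n)<4\delta$ for all large $n$.
\end{theorem}

We assume $\alpha\ge 3d$ from now on. Section \ref{sec:sa} gives the recursion for $z(n)$ and a convergence lemma, Section \ref{sec:proof} proves the theorem, and Section \ref{sec:further} mentions what is left open.

\section{Stochastic approximation}\label{sec:sa}

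With $\gamma_n=1/(n+d+1)$ we have
$z(n+1)-z(n)=\gamma_n\big((e_{X_{n+1}},e_{Y_{n+1}})-z(n)\big)$. Hence
\begin{equation}\label{eq:sa}
|z(n+1)-z(n)|\le2\gamma_n,\qquad \E[z(n+1)-z(n)\mid\F_n]=\gamma_nF(z(n)),
\end{equation}
where $F(u,v)=(\pi(v)-u,\ \pi(u)-v)$.

\begin{lemma}\label{lem:sa}
Let $W:\R^{2d}\to[0,\infty)$ be $C^1$ and let $\Psi:D\to[0,\infty)$. Suppose that, on $D$, both $\nabla W$ and $\Psi$ are Lipschitz and $\ip{\nabla W}{F}\le-\Psi$. Then $\Psi(z(n))\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $\psi_n=\Psi(z(n))$. By Taylor's formula and \eqref{eq:sa}, there is a constant $C$ such that
\[
\E W(z(n+1))\le\E W(z(n))-\gamma_n\E\psi_n+C\gamma_n^2,
\qquad |\psi_{n+1}-\psi_n|\le C\gamma_n .
\]
Summing the first bound shows that $\sum_n\gamma_n\psi_n$ has finite mean, so it is almost surely finite. By the second bound, $|\psi_{n+1}^2-\psi_n^2|\le2C\gamma_n\psi_n+C^2\gamma_n^2$, which is then summable. Thus $\psi_n$ converges, and its limit is $0$ because $\sum_n\gamma_n=\infty$.
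\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Lyapunov function}

The drift of the overlap is
\begin{equation}\label{eq:drift}
\ip{\nabla L}{F}(u,v)=\ip{u}{\pi(u)}+\ip{v}{\pi(v)}-2L(u,v).
\end{equation}

\begin{lemma}\label{lem:drift}
If $(u,v)\in D$ and $L(u,v)\ge3\delta$, then
\[
\ip{\nabla L}{F}(u,v)\le-\frac{\delta}{3}\big(|u-U|^2+|v-U|^2\big).
\]
\end{lemma}

This will follow from an estimate for a single vector.

\begin{lemma}\label{lem:one}
Let $u\in\Delta$, $a=\min_iu_i$ and $s=1-da\in[0,1]$. Then
\[
\ip{u}{\pi(u)}\le f(a)\Big(1+\frac{s}{1+2s}\Big).
\]
\end{lemma}

\begin{proof}
Say $u_1=a$. Let $p=\pi(u)$ and write $f(u_i)=f(a)(1+r_i)$, so that $r_i\ge r_1=0$. Put $\theta=\sum_ip_ir_i$. Since $u_i\le f(u_i)$, we have $\ip{u}{p}\le f(a)(1+\theta)$, and it remains to bound $\theta$.

Bernoulli's inequality gives $p_1=p_i(1+r_i)^\alpha\ge p_i(1+\alpha r_i)$. Summing over $i$, we get $dp_1\ge1+\alpha\theta$, and therefore
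\[
0\le d(1-p_1)\le d-1-\alpha\theta\le(d-1)(1-3\theta).
\]
The sequences $(p_i)$ and $(r_i)$ are oppositely ordered. Chebyshev's sum inequality over $i=2,\dots,d$ thus gives
\[
\theta\le\frac{1-p_1}{d-1}\sum_ir_i\le\frac{1-3\theta}{d}\sum_ir_i .
\]
Multiply by $da=1-s$, and use $ar_i\le f(u_i)-f(a)\le u_i-a$ together with $\sum_i(u_i-a)=s$. The result is $(1-s)\theta\le(1-3\theta)s$, that is, $\theta\le s/(1+2s)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Write $L=L(u,v)$, $a=\min_iu_i$, $b=\min_iv_i$, $s=1-da$ and $t=1-db$. By symmetry, assume $a\le b$. The numbers $u_i-a$ are nonnegative with sum $s$, so $|u-U|^2=\sum_i(u_i-a)^2-s^2/d\le s^2$. Likewise $|v-U|^2\le t^2$. It therefore suffices to bound \eqref{eq:drift} by $-\frac\delta3(s^2+t^2)$.

Suppose $a<\delta$. Then $f(a)=\delta$, and $f(b)\le L$ because $L\ge b$ and $L\ge\delta$. Since $\frac{s}{1+2s}$ and $\frac{t}{1+2t}$ are at most $\frac13$, Lemma \ref{lem:one} bounds \eqref{eq:drift} by
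\[
\tfrac43(\delta+L)-2L\le-\tfrac23\delta\le-\tfrac\delta3(s^2+t^2).
\]

Suppose $a\ge\delta$. Expanding $\sum_i(u_i-a)(v_i-b)\ge0$ gives $L\ge a+b-dab=(1-st)/d$, so
\begin{equation}\label{eq:lower}
2L\ge\frac{2-s^2-t^2}{d}=a(1+s)+b(1+t).
\end{equation}
Now $f(a)=a$ and $\frac{s}{1+2s}=s-\frac{2s^2}{1+2s}\le s-\frac23s^2$, and similarly for $b$ and $t$. So Lemma \ref{lem:one} and \eqref{eq:lower} bound \eqref{eq:drift} by $-\frac23(as^2+bt^2)\le-\frac\delta3(s^2+t^2)$.
\end{proof}

\subsection{The limit set}

Let $K=\{z\in D:L(z)\le3\delta\}$.

\begin{lemma}\label{lem:limit}
Almost surely, every accumulation point of $z(n)$ lies in $K\cup\{(U,U)\}$.
\end{lemma}

\begin{proof}
Let $\ell=\max\{L-3\delta,0\}$. Take $W=\ell^2$ and $\Psi(z)=\frac{2\delta}{3}\,\ell(z)\,|z-(U,U)|^2$. Then $\nabla W=2\ell\,\nabla L$ and $\Psi$ are Lipschitz on $D$, and $\ip{\nabla W}{F}\le-\Psi$ by Lemma \ref{lem:drift}. By Lemma \ref{lem:sa}, almost surely $\Psi$ vanishes at every accumulation point.
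\end{proof}

\subsection{Non-convergence to the uniform equilibrium}

\begin{lemma}\label{lem:escape}
If $\delta<1/d$, then $\PP\big(z(n)\to(U,U)\big)=0$.
\end{lemma}

\begin{proof}
Near $U$ we have $\pi_i(u)=u_i^{-\alpha}/\sum_ku_k^{-\alpha}$. This map is smooth, and its derivative at $U$ sends each $w$ with $\sum_iw_i=0$ to $-\alpha w$. Hence $\pi(v)-\pi(u)=\alpha(u-v)+o(|u-v|)$ as $u,v\to U$ in $\Delta$. Since $\alpha>6$ and $1/d<0.4$, there is a neighborhood $\mathcal N$ of $(U,U)$ in $D$ on which
\begin{equation}\label{eq:ball}
\ip{u-v}{\pi(v)-\pi(u)}\ge6|u-v|^2,\qquad \ip{\pi(u)}{\pi(v)}\le0.4 .
\end{equation}

Abbreviate $m=n+d$, and define
\[
S_n=m\,(x(n)-y(n)),\qquad R_n=m+|S_n|^2,\qquad\text{so that}\quad m\le R_n\le3m^2 .
\]
We show that, as long as $z(n)$ stays in $\mathcal N$, the mean of $1/R_n$ decays faster than $n^{-2}$. As $S_{n+1}-S_n=e_{X_{n+1}}-e_{Y_{n+1}}$, the increment $h=R_{n+1}-R_n$ equals
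\[
h=3-2\cdot1_{X_{n+1}=Y_{n+1}}+2\ip{S_n}{e_{X_{n+1}}-e_{Y_{n+1}}} .
\]
By Cauchy--Schwarz, $h^2\le(3+\sqrt8\,|S_n|)^2\le81+9|S_n|^2$. If $z(n)\in\mathcal N$, then \eqref{eq:model} and \eqref{eq:ball} give $\E[h\mid\F_n]\ge2.2+12|S_n|^2/m$. If also $n\ge810$, it follows that
\[
\E\Big[h-\frac{h^2}{m}\Bigm|\F_n\Big]\ge2.1+\frac{3|S_n|^2}{m}\ge\frac{2.1\,R_n}{m}.
\]
Combining this with $R_{n+1}\ge m$ and the identity
\[
\frac1{R_{n+1}}=\frac1{R_n}-\frac1{R_n^2}\Big(h-\frac{h^2}{R_{n+1}}\Big),
\]
we obtain
\begin{equation}\label{eq:recip}
\E\Big[\frac1{R_{n+1}}\Bigm|\F_n\Big]\le\Big(1-\frac{2.1}{m}\Big)\frac1{R_n}
\qquad\text{if } z(n)\in\mathcal N\text{ and }n\ge810 .
\end{equation}

Fix $n_0\ge810$. For $n\ge n_0$, let $A_n\in\F_n$ be the event that $z(k)\in\mathcal N$ for all $n_0\le k\le n$. Since $A_{n+1}\subset A_n$, iterating \eqref{eq:recip} yields
\[
\frac{\PP(A_n)}{3m^2}\le\E\Big[\frac{1_{A_n}}{R_n}\Big]\le\prod_{k=n_0}^{n-1}\Big(1-\frac{2.1}{k+d}\Big)=O(n^{-2.1}).
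\]
Thus $\PP(A_n)\to0$. So, for each $n_0\ge810$, the probability that $z(n)$ stays in $\mathcal N$ from time $n_0$ on is zero. A union over $n_0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We must show that almost surely all accumulation points of $z(n)$ lie in $K$. If $3\delta\ge1/d$, then $(U,U)\in K$, and this is Lemma \ref{lem:limit}. Otherwise $(U,U)$ is at positive distance from the compact set $K$. The steps of $z(n)$ tend to $0$, so by Lemma \ref{lem:limit}, almost surely either all accumulation points lie in $K$ or $z(n)\to(U,U)$. Lemma \ref{lem:escape} rules out the second alternative.
\end{proof}

\section{Further problems}\label{sec:further}

Chen \cite{chen} conjectured that the overlap is eventually at most $c(\alpha,d)\,\delta$ for every $\alpha>1$, and asked about the untruncated model $\delta=0$. Neither question is settled here. In the proof above, only Lemma \ref{lem:one} needs $\alpha$ to grow with $d$, which suggests an intermediate step.

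\begin{problem}
Is there an equally short proof of Theorem \ref{thm:main} with a threshold for $\alpha$ that does not depend on $d$?
\end{problem}

\end{document}
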